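\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\rev}{\mathsf{rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Selling Joint Ads against Adaptive Adversaries:\\ Sharp Regret Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform repeatedly sells a non-excludable good, such as an ad that benefits both a brand and a merchant, and competes with the best truthful mechanism in hindsight. For two buyers, the best known regret bounds are $\tilde O(\sqrt T)$ for i.i.d.\ valuations and $O(\sigma^{-1}\sqrt T\log T)$ against an oblivious $\sigma$-smooth adversary.

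Against an adaptive $\sigma$-smooth adversary, we achieve regret
\[
O\Big(\sqrt T\log^{3/4}T+\sqrt{T\log(1/\sigma)\log\log T}\Big).
\]
For $\sigma\le1/17$ we prove the same expression, without the $\log\log T$ and capped at $T$, as a lower bound. The minimax regret is thus $\Theta(\sqrt T\log^{3/4}T)$ even for polynomially small $\sigma$. The same rate holds without smoothness if the buyers' marginals are fixed and unknown and their correlation is chosen adversarially in each round. For any fixed number $n\ge3$ of buyers and all $\sigma$ below a constant, the minimax regret is $\Theta(\min\{T,\,T^{1-1/n}\sigma^{-(1-2/n)}\})$.

Our main tool extends the Leighton--Shor up-right matching bound to points with one coordinate chosen by an adaptive adversary.
\end{abstract}

\section{Introduction}

When a retail platform displays an ad for a product, the brand that makes it and the merchant that sells it both profit. The platform cannot serve one of them without serving the other, so it must choose when to show the ad and how to divide the charge. A truthful mechanism for this task is described by a monotone region of bids, and the best region can have an arbitrary staircase as its boundary.

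Aggarwal, Badanidiyuru, D\"utting and Fusco~\cite{ABDF} asked how fast this region can be learned over $T$ rounds. Their main result is a regret bound of $\tilde O(T^{3/4})$ for i.i.d.\ valuations. They also obtained $O(\sigma^{-1}T^{2/3})$ against a $\sigma$-smooth adversary, whose distributions change over time but have density at most $1/\sigma$. They proved an $\Omega(\sqrt T)$ lower bound in both models, and a linear one for unrestricted valuations. Di Gregorio, D\"utting, Fusco and Schwiegelshohn improved the two upper bounds to $\tilde O(\sqrt T)$~\cite{DDFS25} and $O(\sigma^{-1}\sqrt T\log T)$~\cite{DDFS26}.

The exact minimax rates and the case of more buyers are raised as open problems in~\cite{ABDF}, and the dependence on $\sigma$ in~\cite{DDFS26}. We address these questions for an adversary that may also react to the past.

\subsection{Our Results}

Our upper bounds hold against adaptive adversaries, and our lower bounds against oblivious ones. Write
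\[
\rho(T,N)=\sqrt T\log^{3/4}T+\sqrt{T\log N\,\log\log T}.
\]
\begin{itemize}
\item For two buyers whose marginals are $\sigma$-smooth, regret $O(\rho(T,1/\sigma))$ is achievable (Theorem~\ref{thm:two}). For $\sigma\le1/17$, every algorithm has regret $\Omega(\min\{T,\sqrt T\log^{3/4}T+\sqrt{T\log(1/\sigma)}\})$, even if the joint distributions are $\sigma$-smooth (Theorem~\ref{thm:lowertwo}).
\item The i.i.d.\ assumption of~\cite{ABDF,DDFS25} is needed only for each buyer separately. If the two marginals are fixed, arbitrary and unknown, and the adversary couples them anew in every round, the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$ (Theorems~\ref{thm:two} and~\ref{thm:lowertwo}).
\item If each of two buyers has $N$ known possible values, regret $O(\rho(T,N))$ is achievable on arbitrary sequences (Theorem~\ref{thm:two}).
\item For $n\ge3$ buyers and $\sigma\le\sigma_n:=4^{-n-1}/n$, the minimax regret against a $\sigma$-smooth adversary is $\Theta_n(\min\{T,T^{1-1/n}\sigma^{-(1-2/n)}\})$ (Theorems~\ref{thm:many} and~\ref{thm:lowermany}).
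\end{itemize}
The dependence on $1/\sigma$ therefore changes from logarithmic to polynomial when a third buyer joins.

The results have two limitations. First, for two buyers the bounds match up to constants when $\log(1/\sigma)\le\log^{3/2}T/\log\log T$, but for smaller $\sigma$ they may differ by a factor $O(\sqrt{\log\log T})$. Second, our algorithm solves a finite game by backward induction. Like that of~\cite{DDFS26}, and unlike those of~\cite{ABDF,DDFS25}, it does not run in polynomial time.

\subsection{Challenges and Techniques}

\paragraph{Making One Coordinate Uniform.} When $\sigma$ is small, many valuations can lie close to the boundary of a mechanism, and nearby mechanisms can earn very different revenues. We use minimax duality and a maximum flow to bound the regret by the discrepancy of monotone sets on an auxiliary sequence of points. One coordinate of each auxiliary point is exactly uniform, whatever the valuations are. We call the other coordinates its \emph{context}. For $n\ge3$, a bracketing argument then gives the optimal rate.

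\paragraph{Adaptive Contexts.} For independent uniform points in the square, this discrepancy is $\Theta(\sqrt T\log^{3/4}T)$~\cite{Shor,LS,RT}. The upper bound extends to contexts fixed in advance, since one can sort them. Our contexts, and hence their order, depend on the earlier uniform coordinates. By running binary searches, the adversary can create large deviations at every scale. A union bound over all these searches loses powers of $\log T$.

\paragraph{Few Heights Can Be Biased.} All heights in a column of the square share the same contexts. We deduce that the adversary can bias only polylogarithmically many of them. Once a height is biased, we put it on a short list that is known before the next point arrives. A monotone curve is then analyzed in two parts. At the scales where it follows the list, we predict it by repeated halving, with $O(\log\log T)$ corrections. At the remaining scales the non-adaptive bound applies.

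\paragraph{Lower Bounds.} The term $\sqrt T\log^{3/4}T$ comes from randomly perturbing a distribution under which a large family of mechanisms is optimal. The term $\sqrt{T\log(1/\sigma)}$ comes from a binary search. For more buyers, we hide the support of the distribution along an antichain.

\subsection{Further Related Work}

\paragraph{Online Learning.} Logarithmic dependence on $1/\sigma$ against adaptive adversaries is known for classes of finite VC dimension~\cite{HRS}. Monotone regions have infinite VC dimension, so that result does not apply here. The dual view of regret that we use is from~\cite{AABR,RST}, and the halving rule is classical~\cite{Littlestone}. Our binary-search lower bound combines the adversarial instance of~\cite{ABDF} with the phase construction of~\cite{BPS}.

\paragraph{Public Goods and Matchings.} Csap\'o and M\"uller~\cite{CM} cast the optimal sale of a public good as a maximum closure problem, which is dual to a flow problem~\cite{Picard}. Lemma~\ref{lem:flow} uses this duality. Lemma~\ref{lem:nets} is a form of Talagrand's ellipsoid argument for matchings~\cite{Talagrand}. Bracketing of monotone sets by grids is a standard technique; see~\cite{Dudley}.

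\section{The Learning Model}

\subsection{Structure of Incentive Compatible Mechanisms}

There are $n\ge2$ buyers with valuations $v\in[0,1]^n$, and either all are served or none is. As in~\cite{ABDF}, we consider deterministic, dominant-strategy incentive compatible and individually rational mechanisms that charge critical prices~\cite{Myerson}. We identify such a mechanism with its allocation region $A\subseteq[0,1]^n$. This region is closed and \emph{monotone}: if $v\in A$ and $v'\ge v$, then $v'\in A$. At $v\in A$, buyer $i$ pays $\min\{z:(z,v_{-i})\in A\}$, so the revenue is
\begin{equation}\label{eq:rev}
\rev(A,v)=\|v\|_1\one_A(v)-\sum_{i=1}^n\int_0^{v_i}\one_A(z,v_{-i})\,dz .
\end{equation}
If $v$ has density $g$, Fubini's theorem gives
\begin{equation}\label{eq:virtual}
\E\,\rev(A,v)=\int_A\Phi_g,\qquad
\Phi_g(v)=\sum_{i=1}^n\Big(v_i\,g(v)-\int_{v_i}^1g(z,v_{-i})\,dz\Big).
\end{equation}
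We write $\OPT(D)=\sup_A\E_{v\sim D}\rev(A,v)$. The region \emph{generated} by a set consists of all points that dominate one of its elements.

\subsection{Regret Minimization}

In round $t$, the adversary chooses a distribution $D_t$ and the learner chooses a random mechanism $A_t$, both on the basis of the earlier rounds. Then $v^t\sim D_t$ is drawn, conditionally independently of $A_t$, and revealed. The regret is
\[
R_T=\E\Big[\sup_A\sum_{t=1}^T\rev(A,v^t)-\sum_{t=1}^T\rev(A_t,v^t)\Big].
\]
Moving the supremum outside the expectation gives the quantity $\bar R_T\le R_T$ studied in~\cite{ABDF,DDFS25,DDFS26}. We bound $R_T$ from above and $\bar R_T$ from below. A distribution on a unit cube is \emph{$\sigma$-smooth} if it has density at most $1/\sigma$. The learner knows $T$ and $\sigma$, and we assume $T\ge16$. The letters $c,C$ denote positive absolute constants that may change from line to line.

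We use a standard form of Freedman's inequality~\cite{Freedman}. Let $X_1,\dots,X_T$ be martingale differences with $|X_t|\le1$, and let $V$ be the sum of their conditional variances. For $0<\lambda\le1$ and $u>0$,
\begin{equation}\label{eq:freedman}
\Pb\Big(\Big|\sum_tX_t\Big|>\lambda V+u/\lambda\Big)\le2e^{-u}.
\end{equation}
A union bound over the powers of two $\lambda\in[1/T,1]$ gives, for $u\ge1$,
\begin{equation}\label{eq:bernstein}
\Pb\Big(\Big|\sum_tX_t\Big|>3\sqrt{Vu}+2u\Big)\le2Te^{-u}.
\end{equation}

\section{From Revenues to Discrepancy}\label{sec:reduction}

In this section we define the learning algorithm and reduce its analysis to a question about random points.

\subsection{The Minimax Algorithm on a Grid}

A \emph{grid} is a product $X=X_1\times\dots\times X_n$ of finite subsets of $[0,1]$ that contain $0$. Let $\bar v$ be $v$ rounded down to $X$. The \emph{cell} of $z\in X$ is $C_z=\{v:\bar v=z\}$. Let $\M_X$ be the finite family of regions generated by subsets of $X$. Each $A\in\M_X$ is a union of cells and satisfies $\rev(A,v)=\rev(A,\bar v)$. For valuations in $X$ it suffices to compete with $\M_X$, since the region generated by $A\cap X$ earns at least as much as $A$.

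Let $\D$ be a compact convex set of distributions on $X$. Define
\begin{align*}
W_T(v^1,\dots,v^T)&=\max_{A\in\M_X}\sum_t\rev(A,v^t),\\
W_{t-1}(v^1,\dots,v^{t-1})&=\min_\pi\max_{D\in\D}\ \E_{A\sim\pi,\,v\sim D}\big[W_t(v^1,\dots,v^{t-1},v)-\rev(A,v)\big],
\end{align*}
where $\pi$ ranges over distributions on $\M_X$. The \emph{minimax algorithm} draws $A_t$ from a minimizing $\pi$. If all $D_t$ lie in $\D$, then $W_t$ minus the revenue collected up to time $t$ is a supermartingale. Hence $R_T\le W_0$.

\subsection{A Flow That Makes One Coordinate Uniform}

\begin{lemma}\label{lem:flow}
Let $D$ be a distribution on $X$. Let $\nu_i$ be the law of $v\sim D$ with its $i$-th coordinate replaced by an independent uniform variable on $[0,1)$. For $v$ in the support of $D$ there are numbers $\beta(v)$ and measures $\Gamma^+_{i,v},\Gamma^-_{i,v}$ of mass at most $n+1$ such that $\E_D\beta(v)=\OPT(D)$, $\E_D\Gamma^\pm_{i,v}=\nu_i$, and
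\[
\rev(A,v)\le\beta(v)+\sum_i\big(\Gamma^+_{i,v}(A)-\Gamma^-_{i,v}(A)\big)\qquad\text{for all }A\in\M_X.
\]
\end{lemma}
\begin{proof}
Let $\kappa_{i,v}$ be length measure on the segment $\{(z,v_{-i}):0\le z<v_i\}$. Put $\kappa_i=\E_D\kappa_{i,v}\le\nu_i$, $\kappa=\sum_i\kappa_i$ and $\omega(v)=\|v\|_1D(v)$. By~\eqref{eq:rev}, $\OPT(D)=\max_{A\in\M_X}(\omega(A)-\kappa(A))$.

Build a network on two copies of $X$. The source is joined to $v$ in the first copy with capacity $\omega(v)$. This $v$ is joined to every $z\ge v$ in the second copy with infinite capacity, and $z$ is joined to the sink with capacity $\kappa(C_z)$. If a finite cut has the subset $S$ of the first copy on the source side, its capacity is at least $\omega(X\setminus A)+\kappa(A)$, where $A$ is generated by $S$. Every $A\in\M_X$ gives a cut with exactly this capacity. So a maximum flow $F$ has value $\omega(X)-\OPT(D)$.

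Set $\beta(v)=\|v\|_1-\sum_zF(v,z)/D(v)\ge0$, which has mean $\OPT(D)$. Define
\[
\Gamma_{i,v}(\cdot)=\sum_{z:\,\kappa(C_z)>0}\frac{F(v,z)}{D(v)}\,\frac{\kappa_i(\,\cdot\cap C_z)}{\kappa(C_z)} .
\]
This measure has mass at most $n$, and $\E_D\Gamma_{i,v}\le\kappa_i$ by the sink capacities. The flow only moves upward, so $\|v\|_1\one_A(v)\le\beta(v)+\sum_i\Gamma_{i,v}(A)$. Finally, put
\[
\Gamma^+_{i,v}=\Gamma_{i,v}+(\nu_i-\E_D\Gamma_{i,v}),\qquad
\Gamma^-_{i,v}=\kappa_{i,v}+(\nu_i-\kappa_i).
\]
Then $\Gamma^+_{i,v}-\Gamma^-_{i,v}\ge\Gamma_{i,v}-\kappa_{i,v}$, and~\eqref{eq:rev} gives the claim.
\end{proof}

\begin{definition}[Semi-random sequences]
An adapted sequence $z_1,\dots,z_T\in[0,1]^n\cup\{*\}$ is \emph{semi-random} for $\D$ if there are a fixed buyer $i$ and predictable $D_t\in\D$ with the following property. Given the past, $z_t=*$ with probability $n/(n+1)$, and otherwise $z_t$ is a sample from $D_t$ with its $i$-th coordinate replaced by an independent uniform variable. Its discrepancy on $A\subseteq[0,1]^n$ is
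\[
Z(A)=\sum_t\big(\one_A(z_t)-\Pb(z_t\in A\mid\text{past})\big).
\]
\end{definition}

\begin{proposition}\label{prop:reduction}
$W_0\le2n(n+1)\sup\E\max_{A\in\M_X}|Z(A)|$, where the supremum is over semi-random sequences for $\D$.
\end{proposition}
\begin{proof}
By the minimax theorem, $W_{t-1}=\max_{D\in\D}(\E_DW_t-\OPT(D))$. Unrolling this identity gives a process $v^1,\dots,v^T$ with conditional laws $D_t\in\D$ such that
\[
W_0=\E\Big[\max_A\sum_t\rev(A,v^t)-\sum_t\OPT(D_t)\Big].
\]
Apply Lemma~\ref{lem:flow} to each $D_t$, and write $\nu_{i,t}$ and $\Gamma^\pm_{i,t}$ for the resulting measures at $v^t$. The terms $\beta(v^t)$ cancel $\OPT(D_t)$ in expectation, so
\[
W_0\le\sum_i\sum_{\pm}\E\max_A\Big|\sum_t\big(\Gamma^\pm_{i,t}(A)-\nu_{i,t}(A)\big)\Big|.
\]
Fix one of these $2n$ terms. Given all valuations, draw independent points $z_t$ from $\Gamma^\pm_{i,t}/(n+1)$, placing the missing mass on $*$. This sequence is semi-random in the filtration generated by the pairs $(v^t,z_t)$. The inner sum above equals $(n+1)\E[Z(A)\mid v^1,\dots,v^T]$, and Jensen's inequality completes the proof.
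\end{proof}

\section{Up-Right Discrepancy with Adaptive Contexts}\label{sec:adaptive}

This section proves our main technical result.

\begin{theorem}\label{thm:adaptive}
Let $x_t\in\{1,\dots,N\}$ and $y_t\in[0,1)$ be random variables such that each $y_t$ is uniform and independent of $(x_1,y_1,\dots,x_{t-1},y_{t-1},x_t)$. Put $\xi_t(a)=\one\{y_t<a\}-a$. Then
\[
\E\sup_f\Big|\sum_{t=1}^T\xi_t(f(x_t))\Big|\le C\rho(T,N),
\]
where $f$ ranges over the nondecreasing functions from $\{1,\dots,N\}$ to $[0,1]$.
\end{theorem}

Let $\ell=\lceil\log_2T\rceil$ and $L=\lceil\log_2N\rceil+\ell$. Replacing $x_t$ by $(x_t,t)$ in lexicographic order only enlarges the supremum. We may thus assume that the contexts $x_t$ are distinct elements of $\{0,\dots,2^L-1\}$. By continuity we may assume $f<1$. Since the supremum is at most $T$, we may also assume that $L\le T$ and that $T$ exceeds a suitable constant. We fix the parameters
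\[
s=\lceil\log_2\ell\rceil,\quad H=\lfloor\tfrac12\log_2(T/L)\rfloor,\quad h=H-20s,\quad
P=\ell^6,\quad G=\sqrt{TL},\quad\gamma_j=2^{-j}G/\ell .
\]
Note that $2^HL\le G$ and $2^{-H}T\le2G$. Errors of order $G$ are within the claimed bound.

\subsection{Windows and a Crude Bound}

A \emph{window} is a set of rounds of the form $\{t\in[t_1,t_2]:x_t\in J\}$, where $J$ is an interval of contexts. A \emph{height} of level $j$ is a number $a\in2^{-j}\mathbb Z\cap[0,1)$. Its \emph{band} is $I_j(a)=[a,a+2^{1-j})\cap[0,1)$. For $s<m\le h-j$ and a set $S$ of rounds, define
\[
\Delta_{j,m}(a,S)=\max_{g,g'}\Big|\sum_{t\in S}\big(\xi_t(g(x_t))-\xi_t(g'(x_t))\big)\Big| .
\]
Here $g,g'$ are nondecreasing, take values in $I_j(a)\cap2^{-j-m}\mathbb Z$, and satisfy $\|g-g'\|_\infty\le2^{1-j-s}$. This quantity is subadditive over disjoint unions of sets $S$.

\begin{lemma}\label{lem:crude}
With probability at least $1-1/T$, every window $S$ and every dyadic interval $[b,b')\subseteq[0,1)$ of length $2^{-i}\ge2^{-H}$ satisfy
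\begin{equation}\label{eq:dyadic}
\Big|\sum_{t\in S}\big(\xi_t(b')-\xi_t(b)\big)\Big|\le C\big(\sqrt{L2^{-i}|S|}+L\big).
\end{equation}
On this event, for all $j,m,a$ and all windows $S$,
\begin{equation}\label{eq:crude}
\Delta_{j,m}(a,S)\le C\ell\sqrt{L2^{-j}|S|}+C\gamma_j/\ell .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:bernstein} and a union bound over the $2^{O(L)}$ choices of $J,t_1,t_2,b,b'$.

For the second, the binary expansion of $g(x)-a$ splits $[a,g(x))$ into at most one dyadic interval of each length $2^{-i}$, $j\le i\le j+m$. At most $2^{i-j}$ different intervals of length $2^{-i}$ occur. By monotonicity, the rounds of $S$ that use them form disjoint windows. So~\eqref{eq:dyadic} and Cauchy--Schwarz bound $|\sum_{t\in S}(\xi_t(g(x_t))-\xi_t(a))|$ by $C\ell\sqrt{L2^{-j}|S|}+C2^mL$. The same holds for $g'$, and $2^mL\le2^{-j}G\ell^{-20}$.
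\end{proof}

\subsection{Few Heights Can Be Biased}

We need the following family of nets, which is constructed in Appendix~\ref{app:nets}.

\begin{lemma}\label{lem:nets}
For $0\le i\le\ell$ there are sets $\mathcal N_i$ of at most $\exp(C2^i)$ nondecreasing functions $[0,1)\to[0,1]$, each constant on the $\ell2^i$ equal subintervals of $[0,1)$, with the following property. Every nondecreasing $g:[0,1)\to[0,1]$ has approximations $g^i\in\mathcal N_i$ with $\sum_{i\le\ell}4^i\|g-g^i\|_1^2\le C$.
\end{lemma}

To use these nets on a window, we must specify the quantiles of its contexts, at a cost of about $L$ bits each. The next lemma shares this cost among many heights.

\begin{lemma}\label{lem:shared}
Let $M=\ell^{13}$. There is a constant $C_0$ such that the following holds with probability at least $1-1/T$. For all $j,m$, every window $S$ with $|S|\le8P2^{-j}T$, and every set of $M$ heights of level $j$ with disjoint bands,
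\[
\frac1M\sum_a\Delta_{j,m}(a,S)\le C_0m^{3/4}\sqrt{2^{-j}|S|}+\gamma_j/2 .
\]
\end{lemma}
\begin{proof}
Let $m'=m+13s$. Then $m'\le\min\{14m,\ell\}$ and $M2^m\le2^{m'}$. Put $q=|S|\ge1$ and $q'=q+\ell2^{m'}$.

\emph{The chains.} Identify the context of rank $r\in\{0,\dots,q-1\}$ in $S$ with $[r/q,(r+1)/q)$, and rescale the band to $[0,1]$. A function $g$ in the definition of $\Delta_{j,m}$ becomes a step function, to which we apply Lemma~\ref{lem:nets}. Evaluate each $g^i$ at the points $r/q$ and undo the rescaling. The oscillations of $g^i$ on the $q$ intervals sum to at most one. Hence, for $i\le m'$,
\[
\sum_{t\in S}|g(x_t)-g^i(x_t)|\le2^{1-j}\big(q\|g-g^i\|_1+1\big)\le2^{1-j-i}q'\big(2^i\|g-g^i\|_1+1/\ell\big),
\]
where the norms refer to the rescaled functions. For each height $a$, join a maximizing pair by the chain
\[
g_a,\ g_a^{m'},\ \dots,\ g_a^{s},\ (g_a')^{s},\ \dots,\ (g_a')^{m'},\ g_a' .
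\]
Give index $i$ to a link between superscripts $i$ and $i-1$, index $s$ to the middle link, and index $m'$ to the two end links. There are $O(m)$ links. If the link in position $p$ has index $i$, the absolute difference of its two functions sums over $S$ to at most $2^{-j-i}q'\delta_{a,p}$, where $\sum_p\delta_{a,p}^2\le C$. For the middle link this uses $\|g_a-g_a'\|_\infty\le2^{1-j-s}$.

\emph{The union bound.} Fix a position $p$ of index $i$. Add its contributions over the $M$ heights, with the signs that realize the absolute values in $\Delta_{j,m}$. The result has the form
\[
Y_p=\sum_{t\in S}\sum_a\pm\big(\xi_t(\phi_a(x_t))-\xi_t(\phi'_a(x_t))\big),
\]
where $\phi_a,\phi'_a$ are step functions of the context. It is specified by:
\begin{itemize}
\item $O(L)$ bits for $j,m,p$ and the endpoints of the window;
\item $O(M\ell)=O(M2^i)$ bits for the heights and signs, since $i\ge s$;
\item $O(M2^i)$ bits for the elements of the nets;
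\item $O(\ell2^iL)$ bits for the contexts at which the rank passes a multiple of $q/(\ell2^i)$, which are the same for all heights;
\item for an end link, $O(M2^mL)=O(2^iL)$ bits for the functions $g_a$ or $g_a'$.
\end{itemize}
For a fixed description, $Y_p$ is a sum of martingale differences. Since the bands are disjoint, these are bounded by $2$, and the conditional variance in a round $t\in S$ is at most $\sum_a|\phi_a(x_t)-\phi_a'(x_t)|$. Let $u_i=C2^i(M+\ell L)$. By~\eqref{eq:bernstein} and a union bound over all descriptions, with probability at least $1-1/T$ we always have
\[
|Y_p|\le C\Big(u_i2^{-j-i}q'\sum_a\delta_{a,p}\Big)^{1/2}+Cu_i .
\]

\emph{Summing the links.} Two applications of Cauchy--Schwarz give $\sum_p(\sum_a\delta_{a,p})^{1/2}\le Cm^{3/4}\sqrt M$. Therefore
\[
\frac1M\sum_a\Delta_{j,m}(a,S)\le Cm^{3/4}\sqrt{2^{-j}q'(1+\ell L/M)}+C2^{m'}L .
\]
Since $j+m'\le H-7s$, we have $2^{m'}L\le\gamma_j\ell^{-6}$. Together with $q\le8P2^{-j}T$ and $G\ge\ell$, this gives $2^{-j}q'(1+\ell L/M)\le2^{-j}q+C\gamma_j^2\ell^{-4}$. The last display is thus at most $Cm^{3/4}\sqrt{2^{-j}q}+C\gamma_j/\ell$, which suffices for large $T$.
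\end{proof}

Call a window $S$ \emph{bad} for a height $a$ of level $j$ if, for some $s<m\le h-j$,
\[
\Delta_{j,m}(a,S)>C_0m^{3/4}\sqrt{2^{-j}|S|}+\gamma_j .
\]
There are no bad windows at levels $j\ge h-s$. Let $\mathcal E$ be the event that the conclusions of Lemmas~\ref{lem:crude} and~\ref{lem:shared} hold.

\begin{lemma}\label{lem:fewbad}
On $\mathcal E$, if $S^*$ is a window with $|S^*|\le8P2^{-j}T$, then at most $\ell^{C}$ heights of level $j$ have a bad window contained in $S^*$.
\end{lemma}
\begin{proof}
We may assume $j<h$. Split $S^*$ into at most $\ell^{12}$ consecutive groups by context, and likewise by time, with at most $9\ell^{-6}2^{-j}T$ rounds in each group. Call a window \emph{aligned} if it is the intersection of a union of consecutive context groups with a union of consecutive time groups. There are $\ell^{O(1)}$ aligned windows.

Every window $S\subseteq S^*$ is the disjoint union of an aligned window $S^\circ$, possibly empty, and at most four windows that each lie in a single group. By~\eqref{eq:crude}, each of these four has $\Delta_{j,m}\le C\gamma_j/\ell$. So if $S$ is bad for $a$, then for some $m$,
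\[
\Delta_{j,m}(a,S^\circ)>C_0m^{3/4}\sqrt{2^{-j}|S^\circ|}+\gamma_j/2 .
\]
Among any $2M$ heights there are $M$ with disjoint bands. By Lemma~\ref{lem:shared}, fewer than $2M$ heights satisfy this inequality for a given pair $(S^\circ,m)$.
\end{proof}

\subsection{A Short Predictable List}

Write $S(J,t)=\{t'<t:x_{t'}\in J\}$. Call this window \emph{$j$-light} if it has at most $P2^{-j}T$ rounds.

\begin{definition}[Marks and lists]
A height of level $i$ is \emph{spoiled} in $(J,t)$ if it has a bad window contained in some $i$-light $S(J',t')$ with $J'\subseteq J$ and $t'\le t$. For a height $a$ of level $j$, the triple $(j,J,a)$ is \emph{marked} at time $t$ if
\begin{itemize}
\item[(a)] $S(J,t)$ is $j$-light, and
\item[(b)] for some $i\ge j$, at least $2^{i-j}/P$ heights of level $i$ in $I_j(a)$ are spoiled in $(J,t)$.
\end{itemize}
The \emph{list} $\Lambda_t$ consists of all $a$ for which some $(j,J,a)$ with $x_t\in J$ is marked at time $t$.
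\end{definition}

The marks at time $t$ and the list $\Lambda_t$ are determined before $y_t$ is drawn. For a fixed triple, (a) holds on an initial segment of times and (b) on a final segment.

\begin{lemma}\label{lem:list}
On $\mathcal E$, we have $|\Lambda_t|\le\ell^C$ for every $t$.
\end{lemma}
\begin{proof}
Fix $j\le i<h-s$. Let $J^*$ be the union of all intervals $J\ni x_t$ with $S(J,t)$ $j$-light. Two of these intervals cover $J^*$, so $|S(J^*,t)|\le2P2^{-j}T$.

Let $b=\lfloor P2^{-i}T\rfloor+1$. Insert the contexts of $S(J^*,t)$ in time order, and maintain a partition of $J^*$ into intervals, starting from $\{J^*\}$. When an interval reaches $2b$ contexts, split it into two intervals with $b$ contexts each. There are at most $2^{i-j+1}$ splits, and each creates at most three new pairs of adjacent intervals. For each such pair, record the rounds with contexts in its union at the last moment when both intervals exist. Do the same for the initial interval. This records at most $7\cdot2^{i-j}$ windows, each of size at most $4b\le8P2^{-i}T$.

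Suppose $S(J',t')$ is $i$-light, with $J'\subseteq J^*$ and $t'\le t$. At time $t'$ the interval $J'$ holds fewer than $b$ contexts, so it meets at most two intervals of the current partition. Hence $S(J',t')$ lies in a recorded window. By Lemma~\ref{lem:fewbad}, at most $7\cdot2^{i-j}\ell^C$ heights of level $i$ are spoiled in $(J^*,t)$. Each lies in at most two bands of level $j$. So the pair $(j,i)$ contributes at most $14P\ell^C$ elements to $\Lambda_t$, and there are at most $\ell^2$ pairs.
\end{proof}

\subsection{Splitting a Curve into Head and Tail}

Fix a nondecreasing $f:\{0,\dots,2^L-1\}\to[0,1)$. We first construct approximations of $f$ with short descriptions.

View the dyadic intervals of contexts as the nodes of a binary tree. Let $U_j$ be the set of nodes $u$ with $f(\max u)-f(\min u)\ge2^{-j}$. This set is closed under taking parents and contains no leaf. Let $u_j(x)$ be the largest node that contains $x$ and is not in $U_j$, and set
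\[
f_j(x)=2^{-j}\lfloor2^jf(\min u_j(x))\rfloor .
\]
Each $f_j$ is nondecreasing, $f_0=0$, and
\begin{equation}\label{eq:sandwich}
f_j\le f_{j+1}\le f<f_j+2^{1-j}.
\end{equation}
Encode $U_j$ by a traversal of the tree, and then the increments of $2^jf_j$ in unary. This is a prefix code for $f_j$ of length at most $3|U_j|+2^j+2$. Let $b_j(f)$ be the total length of the codes of $f_0,\dots,f_j$. At each depth of the tree the differences $f(\max u)-f(\min u)$ sum to at most one, so $\sum_j2^{-j}|U_j|\le2L$. Consequently
\begin{equation}\label{eq:code}
\sum_{j\le H}2^{-j}b_j(f)\le CL .
\end{equation}

A \emph{box} of level $j$ is a triple $(j,J,a)$, where $J$ is a maximal interval on which $f_0,\dots,f_j$ are all constant and $a$ is the value of $f_j$ there. Boxes form a tree under inclusion of their intervals, and we count a box among its own ancestors. We use two facts.
\begin{itemize}
\item[(B1)] A box of level $i$ has at most $2^{j-i+2}$ descendants of level $j$. Indeed, for $i'>i$ the function $f_{i'}$ takes at most $2^{i'-i+1}$ values on its interval. In particular, there are at most $2^{j+2}$ boxes of level $j$.
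\item[(B2)] At most $2j+1$ boxes of level $j$ have the same height $a$. Indeed, by~\eqref{eq:sandwich}, each $f_i$ with $i<j$ takes at most three values on $\{f_j=a\}$.
\end{itemize}

The \emph{exit level} $j_t$ of round $t$ is the least $j\ge1$ such that the box of level $j$ containing $x_t$ is not marked at time $t$. Thus $j_t\le\max\{1,h-s\}$. Let $K_{t,j}=\bigcap_{i\le j}I_i(f_i(x_t))$. These intervals are nested, and $f_j(x_t)\in K_{t,j}$ by~\eqref{eq:sandwich}. Define guesses $r_{t,j}\in K_{t,j}$, starting from $r_{t,0}=0$, as follows.
\begin{itemize}
\item For $1\le j<j_t$, keep $r_{t,j}=r_{t,j-1}$ if this point lies in $K_{t,j}$. Otherwise let $r_{t,j}$ be the lower median of $\Lambda_t\cap K_{t,j}$. This set contains $f_j(x_t)$, so it is nonempty.
\item For $j\ge j_t$, let $r_{t,j}=f_j(x_t)$.
\end{itemize}
We have
\begin{equation}\label{eq:split}
\sum_t\xi_t(f_H(x_t))=\sum_t\sum_{j=1}^H\big(\xi_t(r_{t,j})-\xi_t(r_{t,j-1})\big).
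\end{equation}
The terms with $j_t+s<j\le h$ form the \emph{tail} of this sum, and the others form its \emph{head}.

\begin{lemma}\label{lem:head}
On $\mathcal E$, outside an event of probability $1/T$, the head is at most $CG\sqrt s$ in absolute value for all $f$.
\end{lemma}
\begin{proof}
Each time a median is discarded, $|\Lambda_t\cap K_{t,j}|$ has at least halved since that median was chosen. By Lemma~\ref{lem:list}, the guess therefore moves $O(s)$ times at levels below $j_t$. Round $t$ has at most $21s+1$ other levels in the head. So its guess moves at $O(s)$ head levels.

Let $Y_j$ be the sum of the head terms of level $j$, and let $d_j$ be the number of them in which the guess moves. Given the code of $f_0,\dots,f_j$, the two guesses and membership in the head are determined before $y_t$ is drawn. So $Y_j$ is a sum of martingale differences bounded by one. Both guesses lie in $K_{t,j-1}$, so the conditional variances sum to at most $2^{2-j}d_j$.

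Let $\lambda=\sqrt{L/(Ts)}$. Apply~\eqref{eq:freedman} with parameter $\lambda2^j\le1$ and $u=b_j(f)+2\ln T$. By Kraft's inequality, with probability at least $1-2H/T^2\ge1-1/T$, all $f$ and $j$ satisfy
\[
|Y_j|\le4\lambda d_j+\frac{b_j(f)+2\ln T}{\lambda2^j}.
\]
Now sum over $j$, using $\sum_jd_j\le CsT$ and~\eqref{eq:code}.
\end{proof}

\begin{lemma}\label{lem:tail}
On $\mathcal E$, the tail is at most $C(\sqrt T\ell^{3/4}+G)$ in absolute value for all $f$.
\end{lemma}
\begin{proof}
Let $k(j)$ be the largest power of two that divides $j$. Starting at $j_t$ and iterating $j\mapsto j+k(j)$, one visits the roundings of $j_t$ up to multiples of $1,2,4,\dots$. These are exactly the integers $j$ with $j-k(j)<j_t\le j$. For a box $B=(j,J,a)$ with $1\le j<h-s$, put
\begin{gather*}
m_j=\min\{k(j)+s,\,h-j\},\qquad S_B=\{t:x_t\in J,\ j-k(j)<j_t\le j\},\\
Y_B=\sum_{t\in S_B}\big(\xi_t(f_{j+m_j}(x_t))-\xi_t(f_{j+s}(x_t))\big).
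\end{gather*}
By telescoping, the tail equals $\sum_BY_B$. By~\eqref{eq:sandwich}, $|Y_B|\le\Delta_{j,m_j}(a,S_B)$.

Each box is marked during an interval of times. For $x_t\in J$ and $i\le j$, we have $j_t>i$ exactly when the ancestors of $B$ at levels $1,\dots,i$ are all marked at time $t$. Hence $S_B$ is a disjoint union of at most two windows. Call a box of level $i$ \emph{heavy} if its interval contains more than $P2^{-i}T$ of the $T$ contexts. If $B$ has no heavy ancestor, condition (a) always holds for its ancestors, and $S_B$ is a single window.

When $S_B\ne\emptyset$, let $t_B$ be its last round. Give a box of level $j$ the \emph{weight} $2^{-j}$. By (B1) the total weight of all boxes is at most $4\ell$, so $\sum_B\gamma_j\le4G$. We distinguish three types of boxes with $S_B\neq\emptyset$.

\emph{Type 1: $B$ has a heavy ancestor.} The maximal heavy boxes have disjoint intervals, so their total weight is at most $1/P$. By (B1), the boxes of type 1 have total weight at most $4\ell/P$.

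\emph{Type 2: $B$ has no heavy ancestor, and $S_B\setminus\{t_B\}$ is bad for $a$.} Assign $B$ to its ancestor $B_0=(j_0,J_0,a_0)$ at the exit level of round $t_B$. Fix $B_0$ and $j$, and let $t$ be the largest $t_B$ among the boxes of level $j$ assigned to $B_0$. For each of them, the bad window $S_B\setminus\{t_B\}$ lies in the $j$-light window $S(J,t_B)$. So all their heights are spoiled in $(J_0,t)$, and they lie in $I_{j_0}(a_0)$.

At time $t$ the box $B_0$ satisfies (a) but is not marked. Hence there are fewer than $2^{j-j_0}/P$ such heights. By (B2), these boxes have total weight at most $3\ell2^{-j_0}/P$. Summing over $j$ and $B_0$, the boxes of type 2 have total weight $O(\ell^3/P)$.

Types 1 and 2 thus have total weight $O(\ell^{-3})$, and $\sum_B|S_B|\le\ell T$. By~\eqref{eq:crude} and Cauchy--Schwarz, they contribute at most $C\ell\sqrt{L\cdot\ell^{-3}\cdot\ell T}+CG\le CG$.

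\emph{Type 3: all other boxes.} Removing the round $t_B$ changes $Y_B$ by at most one, so
\[
|Y_B|\le C_0(k(j)+s)^{3/4}\sqrt{2^{-j}|S_B|}+\gamma_j+1 .
\]
The last two terms sum to $O(G)$, since there are $O(2^H)$ boxes. Fix a power of two $k\le\ell$. At most $\ell/k$ levels have $k(j)=k$. Their boxes have total weight at most $4\ell/k$, and their sets $S_B$ are pairwise disjoint. By Cauchy--Schwarz, the first terms sum to at most
\[
C\sum_{k=1,2,4,\dots,\ k\le\ell}(k+s)^{3/4}\sqrt{T\ell/k}\le C\sqrt T\big(\ell^{3/4}+s^{3/4}\ell^{1/2}\big)\le C\sqrt T\ell^{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
By~\eqref{eq:sandwich},
\[
|\xi_t(f(x_t))-\xi_t(f_H(x_t))|\le\one\{y_t\in I_H(f_H(x_t))\}+2^{1-H}.
\]
The values of $f_H$ split the rounds into at most $2^H$ windows, and each band consists of at most two dyadic intervals. On $\mathcal E$, inequality~\eqref{eq:dyadic} and Cauchy--Schwarz bound the sum of these differences by $2^{2-H}T+C(G+2^HL)\le CG$.

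Combine this with~\eqref{eq:split} and Lemmas~\ref{lem:head} and~\ref{lem:tail}. With probability at least $1-3/T$, the supremum is at most $C\sqrt T(\ell^{3/4}+\sqrt{Ls})$. This is $O(\rho(T,N))$ because $\sqrt{\ell s}=O(\ell^{3/4})$. On the remaining event the supremum is at most $T$.
\end{proof}

\section{The Upper Bounds}

\subsection{The Discretization Lemma}

\begin{lemma}\label{lem:round}
Suppose that the one-dimensional marginals of every $D_t$ are $\sigma$-smooth. Let $N=\lceil T^3/\sigma\rceil$ and $X=\{0,1/N,\dots,(N-1)/N\}^n$. Then
\[
\E\sup_A\sum_t\rev(A,v^t)\le\E\max_{A\in\M_X}\sum_t\rev(A,\bar v^t)+2n^2 .
\]
\end{lemma}
\begin{proof}
With probability at least $1-n/T$, the $T$ rounded values of each buyer are distinct. The complementary event costs at most $n^2$. If they are distinct, take any $A$ and let $A'$ be generated by $\{\bar v^t:v^t\in A\}$. For $v^t\in A$, buyer $i$ pays $\bar v^{t'}_i$ under $A'$, for some $v^{t'}\in A$ with $\bar v^{t'}_{-i}\le\bar v^t_{-i}$. Distinctness gives $v^{t'}_{-i}\le v^t_{-i}$. So under $A$ this buyer pays at most $v^{t'}_i\le\bar v_i^{t'}+1/N$.
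\end{proof}

\subsection{Two Buyers}

\begin{theorem}\label{thm:two}
Let $n=2$. In each of the following settings, some algorithm achieves the stated bound against every adaptive adversary.
\begin{itemize}
\item[(i)] If each buyer's values lie in a known set of size $N$, then $R_T=O(\rho(T,N))$.
\item[(ii)] If both marginals of every $D_t$ are $\sigma$-smooth, then $R_T=O(\rho(T,1/\sigma))$.
\item[(iii)] If all $D_t$ have the same two fixed unknown marginals, then $R_T=O(\sqrt T\log^{3/4}T)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Add $0$ to both sets, and run the minimax algorithm with $\D$ the set of all distributions on the grid. Consider a semi-random sequence. If $z_t\ne*$, let $1-y_t$ be its uniform coordinate and $x_t$ its other coordinate. If $z_t=*$, let $x_t$ be a new smallest context $*$ and let $y_t$ be a fresh uniform variable. These variables satisfy the hypothesis of Theorem~\ref{thm:adaptive} with at most $N+2$ contexts.

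For $A\in\M_X$, let $f(x)$ be the length of the section of $A$ at context $x$, and let $f(*)=0$. Then $f$ is nondecreasing, and almost surely
\[
Z(A)=\sum_t\xi_t(f(x_t))+\sum_t\big(f(x_t)-\E[f(x_t)\mid\text{past}]\big).
\]
Theorem~\ref{thm:adaptive} bounds the first sum. Every $f$ is a convex combination of $O(N)$ fixed threshold functions. By Azuma's inequality, the expected maximum absolute value of the second sum is $O(\sqrt{T\log(2N)})$. Now apply Proposition~\ref{prop:reduction}.

(ii) Run the algorithm of (i) on the rounded valuations of Lemma~\ref{lem:round}. Its regret is $O(\rho(T,\lceil T^3/\sigma\rceil))=O(\rho(T,1/\sigma))$.

(iii) After the first round, use epochs of lengths $1,2,4,\dots$, truncating the last one. In an epoch of length $m$, let $X_i$ consist of the first $m$ values observed for buyer $i$ and the multiples of $1/m$. Run the algorithm of (i) on the rounded valuations. It suffices to show that rounding costs the benchmark $O(\sqrt{m\log(2m)})$ in expectation, since the bounds then add up geometrically over the epochs.

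Let $Q\ge1$ be the least integer such that, for each buyer, at most $Q$ values of the epoch lie strictly between any two consecutive points of $X_i$. Each buyer's values are i.i.d. So if we sort the $m$ old and $m$ new values, breaking ties at random, the new ones occupy a uniformly random set of $m$ positions. A run of $k$ new values occurs with probability at most $2m2^{-k}$, whence $\E Q=O(\log(2m))$.

Call a cell of $X_i$ \emph{crowded} if it receives more than $\sqrt{mQ}$ values in the epoch. Discard each round in which some buyer's value lies in a crowded cell and is not a grid point. At most $2\sqrt{mQ}$ rounds are discarded. Given $A$, let $A'$ be generated by the roundings of the retained valuations in $A$.

Let $p(z)=\min\{y:(y,z)\in A\}$, with $p(z)=1$ if this set is empty. This function is nonincreasing. At a retained $v^t\in A$, buyer 1 pays $p(v^t_2)$ under $A$. Under $A'$ the payment is at least $p(v^{t'}_2)-1/m$, for some retained $t'$ with $\bar v^{t'}_2\le\bar v^t_2$. If $v_2^{t'}\le v^t_2$, the loss is at most $1/m$. Otherwise both values lie in one cell and $v^{t'}_2$ is not a grid point, so the cell is not crowded. The additional loss is then at most the oscillation of $p$ on this cell.

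The oscillations sum to at most one, so the total loss on buyer 1 is at most $1+\sqrt{mQ}$. The same holds for buyer 2.
\end{proof}

\subsection{Three or More Buyers}

\begin{theorem}\label{thm:many}
Let $n\ge3$. Some algorithm has $R_T=O_n(\min\{T,T^{1-1/n}\sigma^{-(1-2/n)}\})$ against every adaptive $\sigma$-smooth adversary.
\end{theorem}
\begin{proof}
We may assume $T\sigma^{n-2}\ge1$. Run the minimax algorithm on the grid of Lemma~\ref{lem:round}, with $\D$ the set of distributions whose point masses are at most $N^{-n}/\sigma$. By Proposition~\ref{prop:reduction}, it suffices to bound $\E\max_A|Z(A)|$.

Put $d=n-1$, and spread the context of each $z_t\ne*$ uniformly over its cell. This does not change $Z$ on $\M_X$. Given the past, $z_t$ now has a density $g(x)$ at $(x,y)\in[0,1)^d\times[0,1)$, where $g\le1/\sigma$ and $\int g\le1$.

For $j\ge0$, let $K=2^j$ and $R=K\lceil1/\sigma\rceil$. Cut each context coordinate into $R$ equal parts and the coordinate $y$ into $K$ equal parts. Let $A_j^-$ be the union of the resulting tiles contained in $A$, and $A_j^+$ the union of those that meet $A$. A monotone subset of a planar $R\times R$ grid can be chosen in at most $4^R$ ways. Slicing into $KR^{d-2}$ planes shows that the number of possible sets $A_j^\pm$ is at most $e^{u_j}$, with $u_j=O_n(2^{j(n-1)}\sigma^{-(n-2)})$.

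Let $A_y$ be the section of $A$ at $y$. It is monotone, so it cuts at most one context cube on each diagonal in direction $(1,\dots,1)$. There are at most $dR^{d-1}$ diagonals, so the cut cubes have $g$-mass at most $d/(R\sigma)\le d/K$. Hence
\[
\Pb(z_t\in A_j^+\setminus A_j^-\mid\text{past})\le\frac1K\sum_{k=0}^{K-1}\Big(\int_{A_{(k+1)/K}}g-\int_{A_{k/K}}g+\frac{2d}K\Big)\le\frac{2n}{2^j}.
\]

Let $j^*$ be the largest integer with $2^{j^*n}\le T\sigma^{n-2}$. Then $|Z(A)|\le\max_\pm|Z(A_{j^*}^\pm)|+2nT2^{-j^*}$. The differences $A_{j-1}^+\setminus A_j^+$ and $A_j^-\setminus A_{j-1}^-$ lie in $A_{j-1}^+\setminus A_{j-1}^-$. Applying~\eqref{eq:freedman} and a union bound at each level gives
\[
\E\max_A|Z(A)|=O_n\Big(T2^{-j^*}+\sum_{j=0}^{j^*}\big(\sqrt{T2^{-j}u_j}+u_j\big)\Big).
\]
Since $n\ge3$, the bounds on the summands grow geometrically in $j$. As $u_{j^*}=O_n(T2^{-j^*})$, the total is $O_n(T2^{-j^*})$.
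\end{proof}

\section{The Lower Bounds}

In each construction we draw the sequence of distributions at random before play begins. A lower bound on the average of $\bar R_T$ then holds for some fixed sequence.

\subsection{Two Buyers}

Assign independent uniform signs $\eps_\tau$ to the tiles $\tau$ of a $K\times K$ grid. Let $S$ be an independent uniformly random set of $r$ tiles, and define
\[
w(r)=\E\max_B\sum_{\tau\in B\cap S}\eps_\tau ,
\]
where $B$ ranges over monotone sets of tiles. By Jensen's inequality, $w$ is nondecreasing. Appendix~\ref{app:grid} derives the following lemma from the up-right matching theorem.

\begin{lemma}\label{lem:grid}
For large $K$, we have $w(K^2)\ge cK\log^{3/4}K$, and $w(r)\le C\sqrt r\log^{3/4}K$ for all $r\le K^2/2$.
\end{lemma}

\begin{theorem}\label{thm:lowertwo}
Let $n=2$, let $\sigma\le1/17$, and let $T$ exceed an absolute constant. For every algorithm there is a fixed sequence of $\sigma$-smooth distributions on which
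\[
\bar R_T\ge c\min\big\{T,\ \sqrt T\log^{3/4}T+\sqrt{T\log(1/\sigma)}\big\}.
\]
The bound $c\sqrt T\log^{3/4}T$ holds already for i.i.d.\ valuations.
\end{theorem}
\begin{proof}
It suffices to prove the two terms separately.

\emph{The term $\sqrt T\log^{3/4}T$.} Let $\theta(z)$ equal $0$ on $[0,\frac14)$, $1/(4z^2)$ on $[\frac14,\frac12]$, and $1$ on $(\frac12,1]$. Let $g_0(v)=\theta(v_1)\theta(v_2)$. On the three intervals, $z\theta(z)-\int_z^1\theta$ equals $-1$, $0$ and $2z-1$ respectively. So $\Phi_{g_0}$ is nonnegative on $[\frac14,1]^2$, nonpositive elsewhere, and zero on $Q=[\frac14,\frac12]^2$. By~\eqref{eq:virtual}, every closed monotone subset of $Q$ extends, up to a null set, to an optimal mechanism for $g_0$.

Split $Q$ into $K\times K$ tiles and let $Q'=[\frac34,1]^2$. For a tile $\tau$ and a set $S$ of tiles, put
\[
\psi_\tau(v)=\frac{\one_\tau(v)}{4\|v\|_1}-\alpha_\tau\frac{\one_{Q'}(v)}{|Q'|},\qquad
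\alpha_\tau=\int_\tau\frac{dv}{4\|v\|_1},\qquad
g_S=g_0+\sum_{\tau\in S}\eps_\tau\psi_\tau .
\]
We have $\int\psi_\tau=0$ and $\sum_\tau|\psi_\tau|\le\frac12$, while $1\le g_0\le16$ on $[\frac14,1]^2$. So each $g_S$ is a density bounded by $17$. If $S$ is independent of the signs, we claim that
\begin{equation}\label{eq:perturb}
\E\,\OPT(g_S)=\OPT(g_0)+\frac1{64K^2}\,\E\max_B\sum_{\tau\in B\cap S}\eps_\tau\pm O\Big(\frac{\sqrt{\log K}}K\Big).
\end{equation}
To see this, integrate~\eqref{eq:rev} against $g_S-g_0$.
\begin{itemize}
\item The part on $Q'$ is at most $2|\sum_{\tau\in S}\eps_\tau\alpha_\tau|$ in absolute value, and this has mean $O(1/K)$.
\item On $Q$, the first term of~\eqref{eq:rev} gives $\frac14\sum_{\tau\in S}\eps_\tau|A\cap\tau|$. Each tile has area $1/(16K^2)$, and $A$ cuts at most $2K$ tiles.
\item Each of the other two terms is an average of integrals of $(g_S-g_0)\one_Q$ over quadrants. Aligning a quadrant with the tiles changes its integral by $O(1/K)$. By Hoeffding's inequality, the largest absolute integral over an aligned quadrant has mean $O(\sqrt{\log K}/K)$.
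\end{itemize}
These estimates are uniform in $A$. Under $g_0$, no mechanism earns more than $\OPT(g_0)$, and every $B$ extends to one that earns this much. This proves~\eqref{eq:perturb}.

Draw the valuations i.i.d.\ from the density $g$ in which all tiles are perturbed. Write $g$ as the sum of the nonnegative functions $|\psi_\tau|+\eps_\tau\psi_\tau$ and $g_0-\sum_\tau|\psi_\tau|$. Their masses do not depend on the signs, and $\int|\psi_\tau|\le K^{-2}$. By distributing the last function among the others, we express $g$ as a uniform mixture of $K^2$ densities, where component $\tau$ depends only on $\eps_\tau$.

Reveal to the learner the component of each past sample and its sign. The set $S$ of revealed tiles is independent of the signs, has size at most $T$, and is uniform given its size. Given this information, the next valuation has density $g_S$. By~\eqref{eq:perturb}, the expected regret in each round is at least
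\[
\frac{w(K^2)-w(T)}{64K^2}-O\Big(\frac{\sqrt{\log K}}K\Big).
\]
Take $K=\lceil C_1\sqrt T\rceil$ for a large constant $C_1$. By Lemma~\ref{lem:grid}, this is $\Omega(T^{-1/2}\log^{3/4}T)$.

\emph{The term $\sqrt{T\log(1/\sigma)}$.} We may assume $\sigma\le(4T)^{-4}$, since otherwise the first term dominates. Let
\[
m=\min\{T,\lfloor\tfrac14\log_2(1/\sigma)\rfloor\},\qquad b=\lfloor T/m\rfloor,\qquad\eta=2^{-m-2}/T,
\]
so that $\eta^2\ge\sigma$. Each $D_t$ is uniform on a square of side $\eta$, and we specify its lower left corner.

There are $m$ phases of $b$ rounds, and any remaining rounds use the corner $(0,0)$. In phase $k$ the corner is $(a_k/T,\frac14)$ or $(a_k/T,\frac12)$, according to a fresh fair coin in each round. Set $a_1=\frac12$. If more than half of the corners in phase $k$ are high, set $a_{k+1}=a_k+2^{-k-1}$. Otherwise set $a_{k+1}=a_k-2^{-k-1}$.

Buyer 1 never pays more than $1/T$. The price faced by buyer 2 is independent of that buyer's current value, so it earns at most $\frac14+\eta$ in expectation. The learner thus earns at most $mb/4+O(1)$.

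The difference $a_{m+1}-a_k$ has the sign of $a_{k+1}-a_k$ and has absolute value at least $2^{-m-1}$. So the mechanism
\[
\{v_2\ge\tfrac12\}\cup\{v_1\ge a_{m+1}/T,\ v_2\ge\tfrac14\}
\]
offers buyer 2 the better of the prices $\frac14$ and $\frac12$ in every phase. In one phase it earns at least $b/4+\max\{\Sigma,0\}/4$, where $\Sigma$ is a sum of $b$ independent signs. The expected regret is therefore at least $cm\sqrt b-O(1)=\Omega(\sqrt{Tm})$.
\end{proof}

\subsection{Three or More Buyers}

\begin{theorem}\label{thm:lowermany}
Let $n\ge3$ and $\sigma\le\sigma_n=4^{-n-1}/n$. For every algorithm there is a $\sigma$-smooth distribution such that i.i.d.\ valuations from it give $\bar R_T=\Omega_n(\min\{T,T^{1-1/n}\sigma^{-(1-2/n)}\})$.
\end{theorem}
\begin{proof}
Let $q=\lfloor\sigma_n/\sigma\rfloor$, and let $k\ge4$ be the least even integer with $k^nq^{n-2}\ge64nT$. Split $[\frac34,1)^{n-1}$ into $q^{n-1}$ equal half-open cubes, and keep those whose index vectors have the most frequent sum. At least $q^{n-2}/n$ cubes are kept, and points in different kept cubes are incomparable.

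For each kept cube $Q$, split the prism $Q\times[\frac34,1)$ into $k^n$ equal tiles indexed by $\{0,\dots,k-1\}^n$. Call a tile \emph{optional} if its indices sum to $k/2$, and let $m\ge6$ be the total number of optional tiles. Let $\Xi$ be the union of all tiles with a larger index sum and of a uniformly random set of $\lfloor m/2\rfloor$ optional tiles. Valuations are uniform on $\Xi$.

The set $\Xi$ fills at least a quarter of each prism. So $|\Xi|\ge\sigma_n/q\ge\sigma$, and the distribution is $\sigma$-smooth. The probability $p$ of one tile of $\Xi$ satisfies
\[
p\le\frac{4n}{q^{n-2}k^n}\le\frac1{16T},\qquad mp\ge\binom{k/2+n-1}{n-1}k^{-n}=\Omega_n(1/k).
\]

Consider the function $\Phi$ of~\eqref{eq:virtual}. On $\Xi$ we have $\Phi\ge n(\frac34-\frac14)/|\Xi|\ge1/|\Xi|$, and elsewhere $\Phi\le0$. Any point that lies between two comparable points of $\Xi$ belongs to $\Xi$. So $\Phi$ vanishes on the rest of the region generated by $\Xi$, and the optimal revenue is $\int_\Xi\Phi$. Directly above an omitted optional tile there are at least $k/4$ tiles of $\Xi$, so $\Phi\le-1/(16|\Xi|)$ on that tile.

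A mechanism thus loses at least $1/(16|\Xi|)$ per unit of volume that it misclassifies in the optional tiles, whether by excluding part of $\Xi$ or by including part of an omitted tile.

Before any round, the expected number of samples in optional tiles is at most $Tmp\le m/16$. So with probability at least $\frac12$, at most $m/8$ optional tiles have been hit. The posterior of $\Xi$ is uniform over the choices that contain these tiles. Each other optional tile is then present with probability between $\frac14$ and $\frac12$, and costs any mechanism at least $p/64$ in expectation. Hence the regret is $\Omega(Tmp)=\Omega_n(T/k)$. Finally, $k=O_n(\max\{1,(T\sigma^{n-2})^{1/n}\})$.
\end{proof}

\section{Conclusion}

For two buyers, adaptivity, changing correlations and polynomially concentrated distributions cost only a constant factor over the i.i.d.\ setting. With three or more buyers, concentration has a polynomial cost, which we determined up to constants. Two questions remain. The first is whether the factor $\log\log T$ can be removed from Theorem~\ref{thm:adaptive}; this would settle the two-buyer rate for all $\sigma\le1/17$. The second is whether the optimal rates can be attained in polynomial time.

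\appendix
\section{Supplementary Material}

\subsection{Proof of Lemma~\ref{lem:nets}}\label{app:nets}

Complete the graph of $g$ to a monotone curve from $(0,0)$ to $(1,1)$. In the coordinates $(x+y,\,y-x)$, this curve is the graph of a $1$-Lipschitz function $\phi_g$ on $[0,2]$ that vanishes at both ends. Comparing areas gives
\[
\|g-g'\|_1=\tfrac12\|\phi_g-\phi_{g'}\|_1\le\|\phi_g-\phi_{g'}\|_2 .
\]
Let $c_k$ be the coefficients of $\phi_g$ in the orthonormal basis $\sin(\pi ku/2)$, $k\ge1$. Since $\int(\phi_g')^2\le2$, we have $\sum_kk^2c_k^2\le1$. For $d=2^i$, put
\[
\eta_i^2=\frac1d\sum_{k\le d}k^3c_k^2+d^2\sum_{k>d}c_k^2 .
\]
Then $\eta_i\le1$, and summing geometric series gives $\sum_i\eta_i^2\le4$.

For each $\delta\in\{1,\frac12,\dots,2^{-i}\}$, consider the ellipsoid $\{z\in\mathbb R^d:\sum_kk^3z_k^2\le\delta^2d\}$. Its semi-axes are $(\delta/d)(d/k)^{3/2}\ge\delta/d$. By the volume argument, it is covered by at most $3^d\prod_{k\le d}(d/k)^{3/2}\le(3e^{3/2})^d$ balls of radius $\delta/d$. Taking all $\delta$ together gives $\exp(O(d))$ centers.

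Choose the least available $\delta\ge\eta_i$, so that $\delta\le2\eta_i+2^{-i}$. Then $\phi_g$ is within $2\delta/d$ of a center. Replace each center by a nearest element of the compact family of all functions $\phi_{g'}$, which at most doubles this distance. Finally, on each of the $\ell2^i$ subintervals, replace $g'$ by its value at the left endpoint. This moves $g'$ by at most $1/(\ell2^i)$ in $L_1$.

The resulting set $\mathcal N_i$ contains a function $g^i$ with $2^i\|g-g^i\|_1\le8\eta_i+2^{2-i}+1/\ell$. The squares of these bounds sum to $O(1)$ over $i\le\ell$.\qed

\subsection{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

We use the up-right matching theorem~\cite{Shor,LS,RT}. Take $m\ge2$ independent uniform points in the unit square with independent uniform signs. Match as many positive points as possible to distinct negative points above and to the right of them. The theorem states that the expected number $\mu_m$ of unmatched positive points is $\Theta(\sqrt m\log^{3/4}m)$. By Hall's theorem, $\mu_m$ is also the expected maximum, over monotone sets, of the sum of the signs in the set.

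\emph{Upper bound.} Let $1\le r\le K^2/2$ and take $4r$ points. Until $r$ tiles are hit, each point hits a new tile with probability at least $\frac12$. So at least $r$ tiles are hit with probability at least $\frac12$. On this event, keep only the first point in each of the first $r$ tiles hit. These tiles form a uniformly random set. By Jensen's inequality, deleting points independently of the signs cannot increase the expected maximum. Hence $w(r)\le2\mu_{4r}$.

\emph{Lower bound.} Take $m=\lfloor\delta K^2\rfloor$ points, for a small constant $\delta\le\frac14$. The tiles cut by a monotone set lie on one of at most $4^K$ staircases of $2K-1$ tiles. The number of points on a fixed staircase is binomial with mean at most $2K$. By a Chernoff bound, the expected maximum of these numbers is $O(K)$. Restricting to unions of tiles therefore changes $\mu_m$ by $O(K)$.

Let layer $i$ consist of the $i$-th point of every tile that has at least $i$ points. Given its size $r_i\le m$, it occupies a uniformly random set of tiles, and $\E r_i\le K^2\binom miK^{-2i}\le K^2\delta^i$. We bound the first layer by $w(K^2)$, and the others by the upper bound just proved and Jensen's inequality. This gives
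\[
\mu_m\le w(K^2)+C\delta K\log^{3/4}K+CK .
\]
For $K$ large in terms of $\delta$, we have $\mu_m\ge c\sqrt\delta\,K\log^{3/4}K$. Choosing $\delta$ small enough proves the claim.\qed

\end{document}
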